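# The Greedy Superstring Bounds for Fixed-Length Strings Have Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The greedy algorithm for the Shortest Common Superstring problem keeps merging two strings of largest overlap until one string is left. Let $\rho_k$ be its approximation ratio on strings of length $k$. Chukhin, Kulikov, Mihajlin, and Smal proved that $\rho_k\ge2$ for all $k\ge6$ and that $\rho_3=9/5$. Most of their work goes into the upper bound on $\rho_3$, which they obtain from a structural analysis of trail covers in two graphs.

We give short self-contained proofs of both results. For the upper bound, we put weights $0$, $1$, and $2$ on the positions of a shortest superstring and add them up.

## 1 The Greedy Algorithm on Short Strings

The Shortest Common Superstring problem (SCS) asks for a shortest string in which all strings of a given set occur. It is NP-hard even for strings of length three [GMS80]. Its best-known heuristic is the greedy algorithm, which always merges two strings that overlap the most. Tarhio and Ukkonen [TU88] conjectured that the result is never more than twice as long as the optimum. Shibata [Shi26] recently refuted this, and the ratio is now known to lie between $12/5$ and $3$ [CGH+26].

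Let $\rho_k$ denote the ratio when all input strings have length $k$. Cazaux and Rivals [CR18] showed that $2-1/k\le\rho_k\le(k+1)/2$. Chukhin, Kulikov, Mihajlin, and Smal [CKMS26] then proved
$$\rho_k\ge2\ \text{ for all }k\ge6,\qquad\qquad \rho_3=\frac95 .$$

The difficult part is $\rho_3\le9/5$. The proof in [CKMS26] views the overlap-two merges as a trail cover of a de Bruijn graph and builds a second multigraph from the trails. It sorts the trails into loops, bundles, and connectors, and then covers the multigraph piece by piece. This takes nine lemmas and the theorem that the greedy algorithm attains half of the optimal compression. Both results also appear in the later paper [CGH+26]. Going by the outline in its introduction, the upper bound there follows the same plan: a trail cover, a second multigraph, and an analysis of trail types.

**Our Contribution.** We prove $\rho_3\le9/5$ by a direct count inside a shortest superstring. The proof has three short lemmas. It needs no auxiliary graphs, connected components, bundles, or connectors, and it relies on no earlier theorem. The new step is to charge each string that misses the overlap-one merges to its own position of the superstring. Choosing *leftmost* occurrences for these charges removes the need for structural analysis.

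For the lower bounds, the instances are due to [CKMS26], and we only shorten their verification. For $k\ge6$ we change the padding and replace one letter by a new letter $\mathtt C$. The required distinctness and overlap properties can then be read off for all $k$ at once.

Our upper bound also borrows some ideas. The distinction between open and closed strings comes from [CKMS26], as does paying for a string $aaa$ with a second occurrence of $aa$. Lemma 7 uses the classical fact that the edges by which a walk first enters its vertices form no cycle (see, e.g., [Bro89]). Related counts of cycles against distinct substrings appear in [BL22] and [CGH+26, Section 3]. Nikolaev [Nik24] compared occurrence counts in greedy and optimal superstrings.

## 2 Preliminaries

The *overlap* $\operatorname{ov}(x,y)$ is the length of the longest suffix of $x$ that is a prefix of $y$. The *merge* $x\odot y$ is $x$ followed by $y$, with this common part written once. For a set $R$ of strings, put $\|R\|=\sum_{x\in R}|x|$.

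An instance of $k$-SCS is a finite nonempty set $S$ of strings of length $k$, and $\operatorname{OPT}(S)$ is the length of its shortest common superstring. The greedy algorithm starts from $S$. As long as there are at least two current strings, it picks distinct $x,y$ maximizing $\operatorname{ov}(x,y)$ and replaces them by $x\odot y$. The ratio $\rho_k$ is the supremum of $|g|/\operatorname{OPT}(S)$ over all finite alphabets, all instances $S$ of $k$-SCS, and all outputs $g$ under all ways of breaking ties.

A *window* is a substring of length $k$. A set $R$ of strings of length at least $k$ *splits* $S$ if listing all windows of all strings of $R$, with repetitions, gives each string of $S$ exactly once and nothing else. In particular, $S$ splits itself.

**Lemma 1.** *Suppose that $R$ splits $S$. Then distinct strings of $R$ have overlap at most $k-1$, and a merge with overlap $k-1$ produces a set that again splits $S$. Moreover, some run of the greedy algorithm on $S$ passes through $R$.*

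*Proof.* An overlap of $k$ or more would repeat a window. A merge with overlap $k-1$ does not change the list of windows.

For the last claim, use induction on $|S|-|R|$. If $R\ne S$, take $x\in R$ with $|x|>k$. Replace it by its first window and by $x$ without its first letter. The new set splits $S$, so some run passes through it. The two pieces have the largest possible overlap, $k-1$, so the run may merge them next. ∎

## 3 Lower bound for $\rho_k$ when $k\ge6$

**Theorem 2.** *If $k\ge6$, then $\rho_k\ge2$.*

*Proof.* Take distinct letters $\mathtt A,\mathtt B,\mathtt C,\mathtt X_1,\dots,\mathtt X_t$. Put $v=\mathtt A^{k-5}\mathtt B$ and $u=v\,\mathtt{CAB}$. Since $k\ge6$, the string $v$ ends with $\mathtt{AB}$. Let $S$ consist of the windows of
$$p_i=\mathtt X_i\,v\,\mathtt{CAB}\,\mathtt X_i\,v\,\mathtt{CA}\qquad\text{and}\qquad q_i=\mathtt B\,\mathtt X_i\,v\,\mathtt X_i\,v\,\mathtt X_i\qquad(1\le i\le t).$$
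Here $|p_i|=2k-1$ and $|q_i|=2k-4$. The windows of $p_i$ are the $k$ rotations of $\mathtt X_iu$. Those of $q_i$ are the $k-3$ windows of the periodic string $\mathtt X_iv\,\mathtt X_iv\cdots$.

*A short superstring.* The string $u\,\mathtt X_iv\,\mathtt X_iu$ contains $\mathtt{AB}\,\mathtt X_iv\,\mathtt X_iv$. This is a piece of length $2k-4$ of the same periodic string, so it has all windows of $q_i$.

A window of $p_i$ has the form $u''\mathtt X_iu'$ with $u=u'u''$. Either $u'$ is a prefix of $v$, or $|u''|\le2$ and $u''$ is a suffix of $v$. So this window occurs in $u\,\mathtt X_iv$ or in $v\,\mathtt X_iu$. Hence
$$u\,(\mathtt X_1v\,\mathtt X_1u)\cdots(\mathtt X_tv\,\mathtt X_tu)$$
is a common superstring of $S$. Its length is $(2k-3)t+k-1$.

*A long greedy output.* Every window of $p_i$ or $q_i$ contains $\mathtt X_i$, which identifies $i$. The presence or absence of $\mathtt C$ tells whether it comes from $p_i$ or $q_i$, and the place of its first $\mathtt X_i$ tells where it starts. So the strings $p_i,q_i$ split $S$, and by Lemma 1 some run reaches them.

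From then on, every current string starts with some $\mathtt X_i$ or $\mathtt{BX}_i$, and none ends with $\mathtt B$. Thus strings that share no letter $\mathtt X_i$ have overlap zero. A common part of $p_i$ and $q_i$ cannot contain $\mathtt C$, which gives $\operatorname{ov}(p_i,q_i)=0$ and $\operatorname{ov}(q_i,p_i)=1$. The run therefore forms the $t$ strings $q_i\odot p_i$, each of length $4k-6$, and concatenates them. Consequently,
$$\rho_k\ge\frac{(4k-6)t}{(2k-3)t+k-1},$$
and the right-hand side tends to $2$ as $t\to\infty$. ∎

## 4 Lower bound for $\rho_3$

**Theorem 3.** $\rho_3\ge9/5$.

*Proof* (following [CKMS26]). Let $S$ consist of the $5t$ distinct windows of
$$p_i=\mathtt{BX}_i\mathtt{ABX}_i\qquad\text{and}\qquad q_i=\mathtt{AX}_i\mathtt{AX}_i\qquad(1\le i\le t).$$
All of them occur in $\mathtt{AB}(\mathtt X_1\mathtt{AX}_1\mathtt{AB})\cdots(\mathtt X_t\mathtt{AX}_t\mathtt{AB})$, so $\operatorname{OPT}(S)\le5t+2$.

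By Lemma 1, some run reaches the strings $p_i,q_i$. From then on, every current string ends with some $\mathtt X_i$, so strings that share no such letter have overlap zero. Also $\operatorname{ov}(p_i,q_i)=\operatorname{ov}(q_i,p_i)=0$. The run may thus form each $p_iq_i$ and concatenate the results, for a total length of $9t$. Now let $t\to\infty$. ∎

## 5 Upper bound for $\rho_3$

**Theorem 4.** *Every output $g$ of the greedy algorithm on an instance $S$ of $3$-SCS satisfies $|g|\le\frac95\operatorname{OPT}(S)-1$. In particular, $\rho_3\le9/5$.*

### 5.1 Closed and lonely strings

Fix a run with output $g$. Let $R$ be the set of current strings at the first moment when no two distinct ones have overlap two or more. By Lemma 1, $R$ splits $S$.

A *pair* is a string of length two. It is *mixed* if its two letters differ. A string of $R$ is *closed* if its first and last pairs are equal, and *open* otherwise. A *loop* is a string of $R$ of the form $aaa$; loops are closed.

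Continue the run to the first moment when no two distinct current strings have positive overlap. (This happens at the latest when one string is left.) Call $x\in R$ *lonely* if it takes part in no merge between the two moments. By construction:

* **(P1)** The last pair of a string of $R$ is never the first pair of another string of $R$.
* **(P2)** Distinct lonely strings have overlap zero.

Let $r=|R|$, and let $c$ and $\ell$ be the numbers of closed and of lonely strings. Between the two moments, $r-\ell$ strings of $R$ get merged. Each step uses at most two of them and saves at least one letter. Later steps do not increase the total length, so
$$|g|\le\|R\|-\frac{r-\ell}{2}.\tag{1}$$

### 5.2 Proof overview

Put $N=\operatorname{OPT}(S)$. The theorem will follow from (1) and the inequalities
$$\|R\|-r-c\le N-1,\tag{2}$$
$$2r+2c+\ell\le2N.\tag{3}$$

To prove (2), we give the strings of $R$ disjoint sets of positions of a shortest superstring. To prove (3), we start with weight $2$ on every position. We remove one unit for each lonely string and two units for each loop. We then check that every string of $R$ keeps weight at least $2$, and that every closed string other than a loop keeps at least $4$.

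### 5.3 Positions

Let $w=w_1\cdots w_N$ be a shortest common superstring of $S$, and let $w_0$ be a new letter. The *label* of a position $i\in\{1,\dots,N\}$ is the pair $w_{i-1}w_i$.

**Lemma 5.** *There are pairwise disjoint sets $I_x\subseteq\{2,\dots,N\}$, for $x\in R$, with the following properties, where pairs are listed with repetitions.*

*(a) If $x$ is open, the labels of $I_x$ are the $|x|-1$ pairs of $x$.*

*(b) If $x$ is closed, the labels of $I_x$ are the last $|x|-2$ pairs of $x$. Moreover, for each $i\in I_x$, the label of $i-1$ occurs in $x$.*

*Proof.* Fix one occurrence in $w$ of each $s\in S$. Put the position of its last letter into $I_x$, where $x\in R$ is the string containing $s$. Distinct input strings end at distinct positions. Thus every occurrence of a pair in $R$, except at the start of a string, gets its own position with the right label, and (b) holds.

It remains to give positions to the first pairs of open strings. Suppose that an open string starts with $ab$. It does not end with $ab$, and by (P1) no other string of $R$ does. So every occurrence of $ab$ in $R$ starts a window. These windows are distinct input strings, so they start at distinct places in $w$. Hence $ab$ occurs in $w$ at least as often as in $R$, and enough unused positions with this label remain. ∎

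The sets $I_x$ have total size $\|R\|-r-c$, which proves (2).

### 5.4 Weights

Every lonely string $x$ *marks* one position. Let $ab$ be its last pair.

* If $x$ is open, it marks a position of $I_x$ labeled $ab$.
* If $x$ is closed, it marks the leftmost position of $w$ whose label contains both $a$ and $b$.

When $a=b$, the second rule marks the first occurrence of the letter $a$ in $w$. So a position marked by a closed string always has a mixed label.

**Lemma 6.** *Distinct lonely strings mark distinct positions.*

*Proof.* Suppose that $x\ne y$ mark the same position, and call its label $ab$. They are not both open, since $I_x\cap I_y=\varnothing$. An open string that marks this position ends with $ab$. For a closed one, the common first and last pair is $ab$, $ba$, or $bb$.

If one of the two strings ends with $ab$, we can name them so that $x$ ends with $ab$ and $y$ is closed. Then $y$ starts with $ab$ or with $b$, so $\operatorname{ov}(x,y)>0$.

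Otherwise both are closed and start with $b$. Then either one of them ends with $b$, or both start and end with $ba$. In every case the two strings overlap, contrary to (P2). ∎

Define the *weight* of a position to be

* $1$ if it is marked;
* $0$ if it is the leftmost position labeled $aa$, for some loop $aaa\in R$;
* $2$ otherwise.

The first two cases do not conflict. Closed strings mark only mixed labels, and by (P1) an open string neither starts nor ends with $aa$ when $aaa\in R$.

For example, take the instance of Theorem 3 with $t=1$. Here $w=\mathtt{ABXAXAB}$, and both $p=\mathtt{BXABX}$ and $q=\mathtt{AXAX}$ are closed and lonely. Each keeps weight $4$, and they illustrate the two cases at the end of the next proof.

| position | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| label | $w_0\mathtt A$ | $\mathtt{AB}$ | $\mathtt{BX}$ | $\mathtt{XA}$ | $\mathtt{AX}$ | $\mathtt{XA}$ | $\mathtt{AB}$ |
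| lies in | | | $I_p$ | $I_p$ | $I_q$ | $I_q$ | $I_p$ |
| marked by | | | $p$ | $q$ | | | |
| weight | 2 | 2 | 1 | 1 | 2 | 2 | 2 |

**Lemma 7.** *Every set $I_x$ has total weight at least $2$. If $x$ is closed and is not a loop, then $I_x$ has total weight at least $4$.*

*Proof.* If $x$ is open, then its first and last pairs do not come from a loop, as noted above. Their two positions have weight at least $1$ each.

Let $x$ be closed. Let $j$ be the leftmost position of $w$ whose label occurs in $x$, and call this label $ab$ (possibly $a=b$). By Lemma 5(b), all of $I_x$ lies strictly to the right of $j$. It follows that
$$\text{every position of }I_x\text{ labeled }ab\text{ or }ba\text{ has weight }2.\tag{4}$$
Indeed, an open string marks only a position in its own set. Every other position of weight below $2$ is the leftmost one whose label has its set of letters, and here $j$ comes earlier.

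The first pair of $x$ is repeated as its last, so some $i\in I_x$ is labeled $ab$. By (4), it has weight $2$. This proves the first claim.

Now suppose that $x=x_1\cdots x_m$ is not a loop. Since no window repeats, $x$ has at least two different letters. The labels of $I_x$ are the steps of the closed walk $x_2,x_3,\dots,x_m=x_2$, which visits every letter of $x$ because $x_1=x_{m-1}$. So at least two of these labels are mixed, and if exactly two are, then each is the reverse of the other.

A position with a mixed label has weight at least $1$. If $I_x\setminus\{i\}$ contains two such positions, the total weight is at least $2+1+1$. Otherwise the mixed labels are exactly $ab$, at $i$, and $ba$. By (4), the total weight is then at least $2+2$. ∎

### 5.5 Combining the bounds

*Proof of Theorem 4.* Let $\lambda$ be the number of loops. By Lemma 6, the weights of all positions sum to $2N-\ell-2\lambda$. The sets $I_x$ are disjoint, so Lemma 7 gives
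$$2r+2(c-\lambda)\le2N-\ell-2\lambda,$$
which is (3). By (1) and (2),
$$|g|\le N-1+c+\frac{r+\ell}{2}=N-1+\frac25\,(2r+2c+\ell)-\frac{3r-2c-\ell}{10}.$$
The last fraction is nonnegative because $c\le r$ and $\ell\le r$. By (3), we conclude that $|g|\le N-1+\frac45N=\frac95N-1$. ∎

Theorems 3 and 4 together give $\rho_3=9/5$.

## AI Disclosure

This paper was written by the AI model Claude. Its proofs do not rely on computation and have not been machine-checked.

## References

[BL22] S. Brlek and S. Li. On the number of squares in a finite word. arXiv:2204.10204, 2022.

[Bro89] A. Broder. Generating random spanning trees. In *FOCS*, pages 442–447, 1989.

[CGH+26] N. Chukhin, R. Gajjala, J. Harviainen, A. S. Kulikov, I. Mihajlin, H. Shibata, and A. V. Smal. The greedy superstring conjecture is false. arXiv:2609.01365v2, 2026.

[CKMS26] N. Chukhin, A. S. Kulikov, I. Mihajlin, and A. Smal. The greedy superstring algorithm achieves ratio 2 for strings of length 6 already. arXiv:2608.20018, 2026.

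[CR18] B. Cazaux and E. Rivals. Relationship between superstring and compression measures: New insights on the greedy conjecture. *Discrete Appl. Math.*, 245:59–64, 2018.

[GMS80] J. Gallant, D. Maier, and J. A. Storer. On finding minimal length superstrings. *J. Comput. Syst. Sci.*, 20(1):50–58, 1980.

[Nik24] M. S. Nikolaev. Greedy conjecture for the shortest common superstring problem and its strengthenings. In *SPIRE*, LNCS 14899, pages 233–248, 2024.

[Shi26] H. Shibata. Disproving the greedy superstring conjecture. arXiv:2609.01365v1, 2026.

[TU88] J. Tarhio and E. Ukkonen. A greedy approximation algorithm for constructing shortest common superstrings. *Theor. Comput. Sci.*, 57(1):131–145, 1988.
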